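\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\uD}{\mathrm{D}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{Stochastic variational formulation of heat-conducting viscous fluids in curved spacetime: energy equation, reciprocity and causality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete equations of a viscous fluid conducting heat and charge are derived from a single stochastic action. The derivation holds on any Lorentzian spacetime and, for non-relativistic fluids, on any time-dependent Riemannian manifold. The Brownian trajectories of the fluid elements are parametrized by thermal time and are varied in time as well as in space. The temporal variation gives the energy equation with viscous heating and Fourier's law, whose derivation was an open problem of the stochastic variational method (SVM). The actions considered produce exactly those isotropic first-order theories which have positive shear viscosity and obey Onsager reciprocity. Among them are the Navier-Stokes-Fourier, Eckart and Landau-Lifshitz equations with arbitrary state-dependent coefficients. They also include a causal and linearly stable relativistic theory for every thermodynamically stable equation of state with positive enthalpy and subluminal sound speed. The stress tensor is symmetric. The asymmetry reported earlier is traced to a curvature term missing from the variation of the mean velocities.
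\end{abstract}

\maketitle

\section{Introduction}

A Newtonian fluid is governed by the balance of mass, momentum and energy. In the Navier-Stokes-Fourier (NSF) system the last two are tied together, because the work of the viscous stress reappears as heat. Two difficulties arise when this system is carried to curved spacetime. First, the viscous operator has several inequivalent extensions, among which kinematical and relativistic arguments favor the deformation Laplacian \cite{ebin,chan,wang}. Second, the direct relativistic extensions \cite{eckart,landau} are acausal and unstable \cite{hiscock}. This defect can be cured at first order in gradients by a suitable definition of the hydrodynamic fields, called a frame \cite{bdn,kovtun,armas}.

The stochastic variational method (SVM) obtains viscosity by applying the action principle to Brownian trajectories \cite{nelson,yasue}. It was first used for incompressible flow \cite{inoue,nakagomi,eyink}. For such flow on compact Riemannian manifolds, Arnaudon, Cruzeiro and Fang obtained the deformation Laplacian \cite{acf}. Compressible flow in flat space was treated by Koide and Kodama \cite{kk12} and, with a force term added to the action, by Chen, Cruzeiro and Ratiu \cite{ccr}. The work closest to ours is Ref.\ \cite{kk}, where Koide and Kodama derived a compressible equation for metrics with $g_{0i}=0$ and $\partial_i g_{00}=0$. Their fluid is non-relativistic and barotropic, its two viscosities are proportional to the density and have a fixed ratio, and its stress tensor is asymmetric. They asked whether SVM can also give the viscous energy equation. To our knowledge, neither this equation nor relativistic dissipative hydrodynamics has been derived in SVM.

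In this paper we derive both. The trajectories are parametrized by thermal time, so that physical time becomes a coordinate which can be varied. The mean velocities are measured with a metric that depends on the state of the fluid. The action contains no dissipative force, constraint or doubled field, and no expansion in gradients or in the noise is made. We determine all the theories obtained from this family of actions. They satisfy Onsager reciprocity, and they satisfy the second law pointwise when the metric is positive. We further prove that the family contains causal and stable relativistic theories.

Section \ref{sec:ideal} sets up the variation for the ideal fluid, and Sec.\ \ref{sec:diss} derives the dissipative equations. The NSF system and the relativistic theories are extracted in Sec.\ \ref{sec:cases}. Section \ref{sec:comp} compares the result with earlier ones, Sec.\ \ref{sec:gauge} couples the fluid to dynamical fields, and Sec.\ \ref{sec:con} concludes.

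\section{Ideal fluid in curved spacetime}\label{sec:ideal}

We first derive the ideal equations in a form which can be reused in the presence of noise. The ingredients are known. Thermal time appears in Taub's principle \cite{taub}, the phase variable in Ref.\ \cite{dhns}, and the variation at fixed thermal vector in Ref.\ \cite{hlr}.

All fields are smooth, and the spatial dimension is $D\ge2$. Two geometries are treated together. In both, the fluid velocity $u^\mu$ comes with a time form $\tau_\mu$ and a rest-space metric $h_{\mu\nu}$, such that $\tau_\mu u^\mu=1$ and $h_{\mu\nu}u^\nu=0$.
\begin{itemize}
\item In the Lorentzian case $g_{\mu\nu}$ is any metric of signature $(-,+,\dots,+)$ and the speed of light is one. Then $\tau_\mu=-u_\mu$ and $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$.
\item In the Galilean case $g_{ij}(t,x)$ is any Riemannian metric and $u=\partial_t+v^i\partial_i$. Then $\tau=\ud t$ and $h=g_{ij}(\ud x^i-v^i\ud t)(\ud x^j-v^j\ud t)$.
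\end{itemize}
The inverse of $h_{\mu\nu}$ on the rest space $\ker\tau$ is $h^{\mu\nu}$. The spacetime volume element $\ud V$ equals that of $h+\tau\otimes\tau$, and $\dv$ is the associated divergence. A dot denotes $u^\mu\partial_\mu$ and $\pounds$ the Lie derivative. The rate of strain $\Theta$, its traceless part $\sigma$, the expansion $\theta=\dv\,u$ and the form $a$ are given by
\begin{equation}
\Theta_{\mu\nu}=\tfrac12\pounds_uh_{\mu\nu}=\sigma_{\mu\nu}+\frac{\theta}{D}h_{\mu\nu},\qquad a_\mu=-\pounds_u\tau_\mu .
\end{equation}
Thus $a_\mu$ is the acceleration in the Lorentzian case and vanishes in the Galilean case. We also allow a gauge field $\mathcal A_\mu$, with $F=\ud\mathcal A$ and $E_\mu=F_{\mu\nu}u^\nu$.

A fluid element has coordinates $X^A=(x^\mu,y,z)$. The angle $y$ is conjugate to a conserved charge, which may diffuse relative to the elements. The symbol $z$ stands for finitely many internal angles, which are needed only in Sec.\ \ref{sec:diss}. The total volume of the angles is normalized to one. The evolution parameter is the thermal time $\lambda$, which advances at the rate $T$, the temperature, per unit proper or absolute time.

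A motion of the ensemble of elements is specified by its velocity field $b^A=\ud X^A/\ud\lambda$ and by a positive measure $\ud M$ which this field preserves. Both are independent of the angles, and $b^\mu$ is future directed (timelike in the Lorentzian case). The density of elements $\rho$, the chemical potential $\mu$, and $T$ and $u$ are defined by
\begin{equation}
b^\mu=\frac{u^\mu}{T},\qquad \alpha\equiv\frac{\mu}{T}=b^y+\mathcal A_\mu b^\mu,\qquad \ud M=\rho T\,\ud V\,\ud y\,\ud z. \label{fields}
\end{equation}
The invariance of $\ud M$ is the equation of continuity,
\begin{equation}
\dv(\rho u)=0 . \label{cont}
\end{equation}

Let $\psi(\rho,T,\mu)$ be the density of the thermodynamic potential. The entropy, charge and energy densities and the pressure are
\begin{equation}
s=-\partial_T\psi,\quad n=-\partial_\mu\psi,\quad \varepsilon=\psi+Ts+\mu n,\quad P=\rho\,\partial_\rho\psi-\psi ,
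\end{equation}
where the derivatives are taken with respect to the thermodynamic variables. The ideal action is
\begin{equation}
I_0=-\int\ud V\,\psi+I_{\rm kin}.
\end{equation}
In the Galilean case $\rho$ is the mass density and $I_{\rm kin}=\int\ud V\rho\,(\frac12g_{ij}v^iv^j-\Phi)$, with an external potential $\Phi$. In the Lorentzian case $I_{\rm kin}$ is absent.

We displace the trajectories at fixed $\lambda$,
\begin{equation}
X^A\longrightarrow X^A+\xi^A(x), \label{var}
\end{equation}
where $\xi^A$ is infinitesimal and compactly supported. All its components are arbitrary, including the temporal one.

Apart from $I_{\rm kin}$, every action in this paper is built covariantly from the motion and the background. The background consists of $g_{\mu\nu}$, or of $\ud t$ and $g^{ij}$, together with the forms $\ud y+\mathcal A$ and $\ud z$. Displacing the motion is therefore equivalent to keeping it fixed and changing the background by $\pounds_\xi$. In particular,
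\begin{equation}
\delta\mathcal A_\nu=\xi^\mu F_{\mu\nu}+\partial_\nu(\xi^y+\mathcal A_\mu\xi^\mu). \label{dA}
\end{equation}

Consider any change of the background at fixed $b$ and $\ud M$. We have $\delta h_{\mu\nu}u^\nu=0$, $\tau_\mu b^\mu=1/T$ and $\delta\ln\ud V=\frac12h^{\mu\nu}\delta h_{\mu\nu}+u^\mu\delta\tau_\mu$. Equation (\ref{fields}) then gives
\begin{equation}
(-\delta\ln\rho,\ \delta\ln T,\ T\delta\alpha)=\left(\tfrac12h^{\mu\nu}\delta h_{\mu\nu},\ -u^\mu\delta\tau_\mu,\ u^\mu\delta\mathcal A_\mu\right). \label{dstate}
\end{equation}
It follows that
\begin{equation}
\delta I=\delta I_{\rm kin}+\int\ud V\left[\tfrac12S^{\mu\nu}\delta h_{\mu\nu}-\mathcal E^\mu\delta\tau_\mu+J^\mu\delta\mathcal A_\mu\right], \label{resp}
\end{equation}
where, for $I=I_0$, the stress is $S^{\mu\nu}=Ph^{\mu\nu}$, the energy current is $\mathcal E^\mu=\varepsilon u^\mu$ and the charge current is $J^\mu=nu^\mu$.

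We now find the conditions of stationarity for general $\mathcal E$ and $J$ and a general symmetric $S$ with $S^{\mu\nu}\tau_\nu=0$. The component $\xi^y$ gives
\begin{equation}
\dv\,J=0, \label{charge}
\end{equation}
after which the gradient in Eq.\ (\ref{dA}) can be dropped.

Next take $\xi^\mu=fu^\mu$, which maps each flow line to itself. The tensors $\tau$ and $h$ depend on the motion only through its flow lines. Hence $\delta h=\pounds_\xi h=2f\Theta$ and $\delta\tau=\pounds_\xi\tau=\ud f-fa$, while $\delta\mathcal A=-fE$. The term $I_{\rm kin}$ depends only on the $D$-form $i_u(\rho\,\ud V)$. This form is closed and is annihilated by $u$, so it does not change. We obtain the energy equation
\begin{equation}
\dv\,\mathcal E+a_\mu\mathcal E^\mu+S^{\mu\nu}\Theta_{\mu\nu}=E_\mu J^\mu . \label{energy}
\end{equation}

In the Galilean case the spatial displacements remain. For them $\delta\tau=0$ and $\delta h_{ij}=\nabla_i\xi_j+\nabla_j\xi_i$, and $\delta I_{\rm kin}$ is the Euler-Lagrange expression of particle mechanics. They give
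\begin{equation}
\rho\,(\partial_tv_i+v^j\nabla_jv_i+\partial_i\Phi)+\nabla^jS_{ij}=F_{i\mu}J^\mu . \label{momG}
\end{equation}

In the Lorentzian case $g=h-\tau\otimes\tau$. The first two terms in the bracket of Eq.\ (\ref{resp}) then equal $\frac12T^{\mu\nu}\delta g_{\mu\nu}$, with
\begin{equation}
T^{\mu\nu}=S^{\mu\nu}+\mathcal E^\mu u^\nu+u^\mu\mathcal E^\nu-(\tau_\gamma\mathcal E^\gamma)u^\mu u^\nu . \label{T}
\end{equation}
Setting $\delta g_{\mu\nu}=\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu$ gives
\begin{equation}
\nabla_\nu T^{\mu\nu}=F^{\mu\nu}J_\nu , \label{momL}
\end{equation}
whose component along $u$ is Eq.\ (\ref{energy}). For $I_0$ these are the Euler equations.

\section{Dissipative equations in curved spacetime}\label{sec:diss}

\subsection{Forward and backward processes}

We replace the trajectory by a stationary diffusion $\widehat X_\lambda$ with invariant measure $\ud M=\varrho\,\ud X$, so that ensemble averages are $E[f(\widehat X_\lambda)]=\int\ud M f$. Let $\dv_M$ be the divergence for this measure, and let $Q=\sum_iV_i\otimes V_i$ be the noise tensor. The forward $(+)$ and backward $(-)$ Stratonovich equations are
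\begin{equation}
\ud\widehat X=\Big(b\pm\sum_i(\dv_MV_i)V_i\Big)\ud\lambda+\sqrt2\sum_iV_i\circ\ud\widehat W^i_\pm . \label{sde}
\end{equation}
Nelson's mean forward and backward derivatives \cite{nelson} are then
\begin{equation}
\uD_\pm f(\widehat X)=\mathcal L_\pm f\equiv b^A\partial_Af\pm\varrho^{-1}\partial_B(\varrho\,Q^{AB}\partial_Af). \label{gen}
\end{equation}
Both Fokker-Planck equations reduce to $\dv_Mb=0$. We keep the definitions (\ref{fields}), so this is again Eq.\ (\ref{cont}). The process is constructed in Appendix \ref{app:process}. By Ito's formula and Eq.\ (\ref{gen}), a smooth displacement of the paths transforms $b$, $Q$ and $\ud M$ as a vector, a tensor and a measure.

To obtain mean velocities which are vectors, we use the Christoffel symbols $\Gamma^A_{BC}$ of a metric $G_{AB}$:
\begin{equation}
\uD_\pm\widehat X^A\equiv\mathcal L_\pm X^A\pm\Gamma^A_{BC}Q^{BC}=b^A\pm w^A,\qquad
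w^A=\varrho^{-1}\partial_B(\varrho\,Q^{AB})+\Gamma^A_{BC}Q^{BC}. \label{w}
\end{equation}
We group the internal angles in pairs $(z_m,\bar z_m)$, put $\omega^1=\tau$ and $\omega^2=-(\ud y+\mathcal A)$, and choose
\begin{equation}
G=\rho^{2/D}\left(h+\chi_{kl}\,\omega^k\otimes\omega^l\right)+\sum_mc_m\left(e^{\varphi_m}\ud z_m^2+e^{-\varphi_m}\ud\bar z_m^2\right). \label{G}
\end{equation}
Here $c_m=\pm1$, and $\chi_{kl}=\chi_{lk}$ $(k,l=1,2)$ and $\varphi_m$ are functions of the state $(\rho,T,\alpha)$. The factor $\rho^{2/D}$ measures distance in units of the spacing between elements. Each internal torus changes its shape with the state, but keeps its area.

The noise is isotropic for $G$ in the rest space and on each torus:
\begin{equation}
Q=\nu\rho^{-2/D}h^{\mu\nu}e_\mu\otimes e_\nu+\sum_m\nu_m\left(e^{-\varphi_m}\partial_{z_m}\otimes\partial_{z_m}+e^{\varphi_m}\partial_{\bar z_m}\otimes\partial_{\bar z_m}\right). \label{Q}
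\end{equation}
Here $e_\mu=\partial_\mu-\mathcal A_\mu\partial_y$, and the intensities $\nu$ and $\nu_m$ are positive functions of the state. Note that $Q(\omega^k,\cdot)=0$. In the Galilean case this gives $\ud t=\ud\lambda/T$ along the paths, and the spatial motion is an ordinary diffusion in absolute time.

\subsection{Stochastic variation in space and time}

The stochastic action is
\begin{equation}
I=I_0+I_1,\qquad I_1=\frac14E\left[G(\uD_+\widehat X,\uD_+\widehat X)-G(\uD_-\widehat X,\uD_-\widehat X)\right]=\int\ud M\,G(b,w). \label{action}
\end{equation}
Without noise, $I_1$ vanishes. It is the counterpart of the term in the kinetic energy of Ref.\ \cite{kk} which is odd under $\uD_+\leftrightarrow\uD_-$.

We apply the variation (\ref{var}) to $\widehat X$. The metric $G$ belongs to the Lagrangian and, like $\psi$, is evaluated on the fields of each displaced motion. The tensor $Q$ belongs to the motion. Equation (\ref{Q}) specifies it for the motion being tested, and the displaced motions carry the transformed tensor. This is the usual rule of SVM \cite{yasue,acf,kk}.

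The action can be put in a simple form. For any one-form $p$, Eq.\ (\ref{w}) gives
\begin{equation}
p_Aw^A=-Q^{AB}(\partial_Ap_B-\Gamma^C_{AB}p_C)+\dv_M(Qp).
\end{equation}
For $p_A=G_{AB}b^B$ the first term on the right is $-\frac12Q^{AB}\pounds_bG_{AB}$. Because $\dv_Mb=0$, the Lie derivative can be moved to $Q$. Up to boundary terms, which are not varied,
\begin{equation}
I_1=\frac12\int\ud M\,(\pounds_bQ)^{AB}G_{AB}.
\end{equation}
This is linear in $G$, and so defines $I_1$ by continuity also for singular $\chi$. As in Sec.\ \ref{sec:ideal}, we keep the motion $(b,Q,\ud M)$ fixed and vary the background. Then
\begin{equation}
\delta I_1=\frac12\int\ud V\rho T\,(\pounds_bQ)^{AB}\delta G_{AB}. \label{master}
\end{equation}
We evaluate the contributions of the three parts of Eq.\ (\ref{G}) to the integrand.

\emph{Rest space.} Let $\tilde h=\rho^{2/D}h$, and use local coordinates in which $b^\mu\partial_\mu=\partial_0$. Then $\tilde h$ and $\delta\tilde h$ have only spatial components. Moreover $(\pounds_bQ)^{ij}=\partial_0(\nu\tilde h^{ij})$, where $\tilde h^{ij}$ is the inverse matrix of $\tilde h_{ij}$. Equations (\ref{cont}) and (\ref{dstate}) give
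\begin{equation}
\partial_0\tilde h_{ij}=\frac2T\rho^{2/D}\sigma_{ij},\qquad \delta\tilde h_{ij}=\rho^{2/D}\Big(\delta h_{ij}-\frac1Dh_{ij}h^{\mu\nu}\delta h_{\mu\nu}\Big).
\end{equation}
Since $\delta\tilde h$ is traceless, the derivative of $\nu$ drops out. The contribution is
\begin{equation}
-\rho\nu\,\sigma^{\mu\nu}\delta h_{\mu\nu}. \label{c1}
\end{equation}

\emph{Time and phase.} From $Q(\omega^k,\cdot)=0$ we have $(\pounds_bQ)(\omega^k,\cdot)=-Q(\pounds_b\omega^k,\cdot)$. In particular $(\pounds_bQ)(\omega^k,\omega^l)=0$, so the variation of $\rho^{2/D}\chi_{kl}$ does not contribute. Cartan's formula gives $\pounds_b\omega^1=-(\ud\ln T+a)/T$ and $\pounds_b\omega^2=-(\ud\alpha-E/T)$. In terms of the vector forces
\begin{equation}
Y^{1\mu}=h^{\mu\nu}(\partial_\nu\ln T+a_\nu),\qquad Y^{2\mu}=h^{\mu\nu}(T\partial_\nu\alpha-E_\nu),
\end{equation}
the contribution is
\begin{equation}
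\rho\nu\,\chi_{kl}\,Y^{k\mu}\delta\omega^l_\mu,\qquad \delta\omega^1=\delta\tau,\quad\delta\omega^2=-\delta\mathcal A . \label{c2}
\end{equation}

\emph{Internal angles.} The tensor $\pounds_bQ$ has no components mixing $z$ with $x$, so the displacements $\xi^z$ give no condition. The diagonal components contribute, for each pair,
\begin{equation}
\frac{\rho c_m}{2}\left[(\dot\nu_m-\nu_m\dot\varphi_m)-(\dot\nu_m+\nu_m\dot\varphi_m)\right]\delta\varphi_m=-\rho c_m\nu_m\dot\varphi_m\delta\varphi_m . \label{c3}
\end{equation}
Define the scalar forces $Z$ and the column vectors $\ell_m$ by
\begin{equation}
Z=\Big(\theta,\ \frac{\dot T}{T},\ T\dot\alpha\Big)^{\!\top},\qquad
\ell_m=\Big(-\rho\frac{\partial\varphi_m}{\partial\rho},\ T\frac{\partial\varphi_m}{\partial T},\ \frac1T\frac{\partial\varphi_m}{\partial\alpha}\Big)^{\!\top}.
\end{equation}
Then $\dot\varphi_m=\ell_m^\top Z$, and $\delta\varphi_m$ is the scalar product of $\ell_m$ with the triple (\ref{dstate}).

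Adding Eqs.\ (\ref{c1}), (\ref{c2}) and (\ref{c3}) to the ideal part, we find that $\delta I$ has the form (\ref{resp}) with
\begin{equation}
\begin{gathered}
S^{\mu\nu}=(P+\Pi)h^{\mu\nu}-2\eta\sigma^{\mu\nu},\quad
\mathcal E^\mu=(\varepsilon+\varepsilon_1)u^\mu+q^\mu,\quad
J^\mu=(n+n_1)u^\mu+j^\mu,\\
\begin{pmatrix}\Pi\\ \varepsilon_1\\ n_1\end{pmatrix}=-LZ,\qquad
\begin{pmatrix}q^\mu\\ j^\mu\end{pmatrix}=-K\begin{pmatrix}Y^{1\mu}\\ Y^{2\mu}\end{pmatrix},
\end{gathered}\label{main}
\end{equation}
where
\begin{equation}
\eta=\rho\nu,\qquad K=\rho\nu\chi,\qquad L=\rho\sum_mc_m\nu_m\,\ell_m\ell_m^\top . \label{coef}
\end{equation}
This proves our main result. \emph{A motion with the noise (\ref{Q}) makes the action (\ref{action}) stationary if and only if the fluxes (\ref{main}) satisfy the charge equation (\ref{charge}), the energy equation (\ref{energy}) and the momentum equation (\ref{momG}) or (\ref{momL}).}

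\subsection{Reciprocity and second law}

The matrices $K$ and $L$ in Eq.\ (\ref{coef}) are symmetric. To see that this is Onsager reciprocity, consider the entropy current
\begin{equation}
\mathcal S^\mu=su^\mu+\frac{\varepsilon_1u^\mu+q^\mu}{T}-\alpha\,(n_1u^\mu+j^\mu).
\end{equation}
The thermodynamic relations and Eq.\ (\ref{cont}) give $T\dv(su)=\dv(\varepsilon u)+P\theta-\mu\,\dv(nu)$. Inserting Eqs.\ (\ref{charge}) and (\ref{energy}), we find
\begin{equation}
\begin{split}
T\,\dv\,\mathcal S&=2\eta\,\sigma^{\mu\nu}\sigma_{\mu\nu}-(\Pi,\varepsilon_1,n_1)Z-h(q,Y^1)-h(j,Y^2)\\
&=2\eta\,\sigma^{\mu\nu}\sigma_{\mu\nu}+Z^\top LZ+K_{kl}\,h(Y^k,Y^l).
\end{split}\label{entropy}
\end{equation}
Thus $L$ and $K$ relate thermodynamically conjugate fluxes and forces. If $G$ is positive semidefinite, so are $L$ and $K$, and the entropy production is non-negative at every point.

Conversely, let a function $\eta>0$ and symmetric matrices $K$ and $L$ be given as functions of the state. Take $\nu=\eta/\rho$ and $\chi=K/\eta$. For $\varphi$, take $-\ln\rho$, $\ln T$, $\alpha$ and their three pairwise sums. The vectors $\ell$ of the first three form a basis, so the six matrices $\ell\ell^\top$ form a basis of the symmetric $3\times3$ matrices. Let $f$ be the coefficient of one of them in the expansion of $L/\rho$. Two internal pairs with this $\varphi$, with signs $c_m=\pm1$ and with the positive intensities $\nu_m=(1+f^2\pm f)/2$, reproduce that term.

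\emph{The theories generated by the action (\ref{action}) are therefore exactly the theories (\ref{main}) with $\eta>0$ and with symmetric $K$ and $L$.}

\section{Specific cases}\label{sec:cases}

\subsection{Navier-Stokes-Fourier system}

Let the shear viscosity $\eta$, the bulk viscosity $\zeta$ and the heat conductivity $\kappa_T$ be any positive functions of $\rho$ and $T$. We omit the charge and keep one internal pair, with
\begin{equation}
\nu=\frac\eta\rho,\qquad \chi_{11}=\frac{\kappa_TT}{\eta},\qquad c_1=1,\quad\varphi_1=\ln\rho,\quad\nu_1=\frac\zeta\rho . \label{nsfchoice}
\end{equation}
The metric $G$ is then positive definite. Omitting the pair gives $\zeta=0$. In the Galilean case, Eqs.\ (\ref{cont}), (\ref{momG}) and (\ref{energy}) become
\begin{equation}
\begin{split}
\dot\rho+\rho\theta&=0,\\
\rho\,(\partial_tv_i+v^j\nabla_jv_i+\partial_i\Phi)+\partial_iP&=\nabla^j(2\eta\sigma_{ij})+\partial_i(\zeta\theta),\\
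\dot\varepsilon+(\varepsilon+P)\theta&=2\eta\,\sigma^{ij}\sigma_{ij}+\zeta\theta^2+\nabla^i(\kappa_T\partial_iT),
\end{split}\label{nsf}
\end{equation}
with $\Theta_{ij}=\frac12(\nabla_iv_j+\nabla_jv_i+\partial_tg_{ij})$. This is the full NSF system on a moving geometry.

When $g_{ij}$ and $\Phi$ are static, time translation is a symmetry of the action. Its local version is $\xi=f\partial_t=fu-fv^i\partial_i$. This variation gives the third of Eqs.\ (\ref{nsf}) plus $v^i$ times the second, that is,
\begin{equation}
\partial_t\varepsilon_{\rm tot}+\nabla_i\left(\varepsilon_{\rm tot}v^i+S^{ij}v_j-\kappa_T\nabla^iT\right)=0,\qquad \varepsilon_{\rm tot}=\varepsilon+\rho\left(\tfrac12v^iv_i+\Phi\right).
\end{equation}
The viscous energy equation is thus the Noether conservation law of the stochastic action. This answers the question of Ref.\ \cite{kk}.

\subsection{Eckart and Landau-Lifshitz theories}

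In the Lorentzian case the same choice (\ref{nsfchoice}) gives $\Pi=-\zeta\theta$ and $q^\mu=-\kappa_Th^{\mu\nu}(\partial_\nu T+Ta_\nu)$, which is Eckart's theory \cite{eckart}. It is essential here that $G$ differs from the spacetime metric. A spacetime part proportional to $g$ would mean $\chi_{11}=-1$, and hence the negative conductivity $\kappa_T=-\eta/T$.

We may instead take $\psi=-P(T,\mu)$ and let $\eta$, $K$ and $L$ depend only on $T$ and $\mu$. The elements are then passive markers, and $\rho$ appears only in Eq.\ (\ref{cont}). The choice $L={\rm diag}(\zeta,0,0)$ and $K={\rm diag}(0,\sigma_e)$ gives $q^\mu=0$ and $j^\mu=\sigma_eh^{\mu\nu}(E_\nu-T\partial_\nu\alpha)$. This is the Landau-Lifshitz theory \cite{landau} with conductivity $\sigma_e$.

\subsection{A causal and stable theory}

Causal and stable frames for a general equation of state were constructed in Ref.\ \cite{armas}. Reciprocity is not imposed there or in Ref.\ \cite{bdn}, so we must show that it is compatible with causality and stability. We use a shift of the fields proportional to the ideal equations of motion, a device found in Refs.\ \cite{bdn,freist,hoult}.

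Keep $\psi=-P(T,\mu)$, and write $P_\varepsilon$ and $P_n$ for the derivatives of $P(\varepsilon,n)$. We assume that the Hessian of $s(\varepsilon,n)$ is negative definite and that
\begin{equation}
H\equiv\varepsilon+P>0,\qquad 0<c_s^2\equiv P_\varepsilon+\frac{n}{H}P_n<1,\qquad \eta>0,\quad\zeta\ge0,\quad\sigma_e>0. \label{hyp}
\end{equation}
Since $\ud P=H\ud\ln T+nT\ud\alpha$, the ideal equations state that the quantities
\begin{equation}
R_\varepsilon=\dot\varepsilon+H\theta,\qquad R_n=\dot n+n\theta,\qquad R^\mu=HY^{1\mu}+nY^{2\mu}
\end{equation}
vanish. With one relaxation time $t_R(T,\mu)$, we set
\begin{equation}
\begin{gathered}
\varepsilon_1=t_RR_\varepsilon,\qquad n_1=t_RR_n,\qquad \Pi=-\zeta\theta+t_R(P_\varepsilon R_\varepsilon+P_nR_n),\\
q^\mu=t_RR^\mu,\qquad j^\mu=-\sigma_eY^{2\mu}+t_R\frac nHR^\mu .
\end{gathered}\label{causal}
\end{equation}
On solutions the $R$'s are of second order in gradients. The physical transport coefficients are therefore still $\eta$, $\zeta$ and $\sigma_e$.

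Define the matrix $C$ by $(\ud\varepsilon,\ud n)^\top=C\,(\ud\ln T,T\ud\alpha)^\top$. From $\ud s=\ud\varepsilon/T-\alpha\,\ud n$, its inverse is $-T$ times the Hessian of $s$. Hence $C$ is symmetric and positive definite. With $W=(H,n)^\top$ we have $(P_\varepsilon,P_n)^\top=C^{-1}W$ and $W^\top C^{-1}W=Hc_s^2$. Equation (\ref{causal}) thus has the form (\ref{main}) with
\begin{equation}
L=\begin{pmatrix}\zeta&0\\0&0\end{pmatrix}-t_R\begin{pmatrix}Hc_s^2&W^\top\\W&C\end{pmatrix},\qquad
K=\begin{pmatrix}0&0\\0&\sigma_e\end{pmatrix}-\frac{t_R}{H}WW^\top .
\end{equation}
Both matrices are symmetric, so this theory follows from the action (\ref{action}). Now choose
\begin{equation}
t_R\ \ge\ \frac{8}{c_s^2(1-c_s^2)^2}\left[\frac{\zeta+2(D-1)\eta/D}{H}+\sigma_eT\Big(\frac{\partial\alpha}{\partial n}\Big)_{\varepsilon}\right]. \label{bound}
\end{equation}
\emph{Then, on any given background, all characteristic speeds of the nonlinear equations are real and smaller than the speed of light. Homogeneous equilibria in Minkowski spacetime with $F=0$ have no exponentially growing Fourier mode in any inertial frame.} The proof is given in Appendix \ref{app:stab}.

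The metric $G$ is indefinite for this theory. The entropy production (\ref{entropy}) is the Landau-Lifshitz expression minus a quadratic form in the $R$'s. The second law therefore holds up to terms of fourth order in gradients, rather than pointwise.

\section{Comparison with other variational calculations}\label{sec:comp}

Our stress tensor is symmetric, whereas that of Ref.\ \cite{kk} is not. The difference does not come from the choice of action. Consider a static geometry and a constant diffusivity $\nu$, so that $w=\nu\nabla\ln\rho$. The Lagrangian per unit mass of Ref.\ \cite{kk} is
\begin{equation}
\frac12|v|^2+\frac{\xi_0}{\nu}\,v\cdot w+\frac{\kappa_0}{2\nu^2}|w|^2-\frac\varepsilon\rho ,
\end{equation}
where $\xi_0$ and $\kappa_0$ are the constants called $\xi$ and $\kappa$ there. Under a spatial displacement, the Christoffel term in Eq.\ (\ref{w}) changes by
\begin{equation}
\nu g^{jk}\pounds_\xi\Gamma^i_{jk}=\nu\left(\nabla^j\nabla_j\xi^i+{\rm Ric}^i{}_j\,\xi^j\right), \label{ric}
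\end{equation}
where Ric is positive on the sphere. The variation formulas of Ref.\ \cite{kk} contain only the first term. The second is necessary. A fixed rotation of all paths on a sphere cannot change their mean speeds, and for a Killing field only the sum in Eq.\ (\ref{ric}) vanishes. For incompressible flow this curvature term was computed in Ref.\ \cite{acf}.

Restoring it adds the force $\rho\,{\rm Ric}_{ij}(\xi_0v^j+\kappa_0\nabla^j\ln\rho)$. The first part cancels the term $-\xi_0\rho\,{\rm Ric}_{ij}v^j$ which causes the asymmetry in Ref.\ \cite{kk}, where the Ricci tensor is defined with the opposite sign. The second part equals $\kappa_0\nabla^j(\nabla_i\nabla_j\rho-g_{ij}\Delta\rho)$. The equation belonging to that Lagrangian is therefore
\begin{equation}
\begin{split}
\rho\,(\partial_t+v^j\nabla_j)v_i+\partial_iP=\nabla^j\big[&\xi_0\rho\,(\nabla_iv_j+\nabla_jv_i)\\
&+\kappa_0(\rho\nabla_i\nabla_j\ln\rho+\nabla_i\nabla_j\rho-g_{ij}\Delta\rho)\big].
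\end{split}
\end{equation}
Its stress is symmetric, and its incompressible limit contains the deformation Laplacian instead of the Bochner Laplacian. For $\kappa_0=0$ it is the momentum equation in (\ref{nsf}) with $\eta=\xi_0\rho$ and $\zeta=2\eta/D$.

Heat-conducting fluids have variational descriptions outside SVM. In Refs.\ \cite{fukagawa,gby} the dissipative fluxes are inserted in a nonholonomic constraint. Schwinger-Keldysh actions double the fields and obtain reciprocity from a thermal symmetry \cite{cgl,jain}. In Refs.\ \cite{andersson,comer} dissipation comes from the functional dependence of the volume forms on matter spaces. The expression of dissipative fluxes by a symmetric operator acting on the thermal Lie derivatives of the background is also familiar \cite{hlr,cgl}. In the present approach this structure is derived: by Eq.\ (\ref{master}), all dissipative fluxes come from the single tensor $\pounds_bQ$. Bulk viscosity appears as shear of the internal tori, much as it does in dimensional reduction \cite{skenderis}.

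\section{Gauge and gravitational interactions}\label{sec:gauge}

The action is gauge invariant, because $\mathcal A$ enters only through $\ud y+\mathcal A$. In the Lorentzian case the background can be made dynamical by adding
\begin{equation}
\int\ud V\left(\frac{\mathcal R}{16\pi G_N}-\frac14F_{\mu\nu}F^{\mu\nu}\right),
\end{equation}
where $\mathcal R$ is the scalar curvature and $G_N$ is Newton's constant. The data $(b,Q,\ud M)$ are properties of the paths and stay fixed when $g$ and $\mathcal A$ are varied. Equation (\ref{resp}) was derived for arbitrary variations of this kind. Hence
\begin{equation}
{\rm Ric}^{\mu\nu}-\tfrac12\mathcal Rg^{\mu\nu}=8\pi G_N\left(T^{\mu\nu}+T^{\mu\nu}_{\rm em}\right),\qquad \nabla_\nu F^{\mu\nu}=J^\mu ,
\end{equation}
where $T_{\rm em}^{\mu\nu}$ is the Maxwell stress tensor. The sources are the full dissipative tensors of Eqs.\ (\ref{T}) and (\ref{main}). Besides the Lorentz force, obtained in Ref.\ \cite{kk} for the convective current, the action thus yields Ohm's law, Joule heating and the thermoelectric cross effects.

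\section{Concluding remarks}\label{sec:con}

We have derived the balance of charge, momentum and energy of a dissipative fluid from the stochastic action (\ref{action}). The resulting theories are exactly the reciprocal first-order theories (\ref{main}) with positive shear viscosity. They contain the full NSF system on a moving geometry and the causal and stable relativistic theory (\ref{causal}).

The principle fixes the form of the constitutive relations and their reciprocity. The values of the transport coefficients are inputs, supplied through the noise intensities and the metric $G$. The relativistic Brownian paths are not causal curves. They serve to define the action, and causality is a property of the hydrodynamic equations.

We have considered smooth stationary points, and have not studied minimality or the nonlinear initial-value problem. Second-order theories of the Israel-Stewart type also lie outside the present result. A natural way to look for them is to let $Q$ relax toward the value (\ref{Q}) in a finite time.

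\appendix

\section{Construction of the process}\label{app:process}

The first variation is linear in $\xi$. By a partition of unity, it suffices to treat variations supported in a small coordinate ball $U$ of spacetime. We construct a stationary diffusion whose data agree with $(b,Q,\ud M)$ over $U$.

On a slightly larger ball, Eq.\ (\ref{cont}) gives $i_u(\rho\,\ud V)=\ud\Xi$ for some $(D-1)$-form $\Xi$. An orthonormal frame of the rest space gives smooth fields $V_i$ with $Q=\sum_iV_i\otimes V_i$. Let $\phi$ be a cutoff supported in the larger ball and equal to one on $U$. Extend $\rho T\ud V$ from $U$ to a smooth, positive and finite measure on $\mathbb R^{D+1}$. Define $b^\mu$ so that its contraction with this measure is $\ud(\phi\,\Xi)$, and replace $b^y$ and $V_i$ by $\phi b^y$ and $\phi V_i$. The data are unchanged over $U$, and $\dv_Mb=0$ everywhere.

The operators $\mathcal L_+$ and $-\mathcal L_-$ now have smooth, compactly supported coefficients. They generate conservative diffusions, whose semigroups $\mathsf P_\lambda$ and $\widetilde{\mathsf P}_\lambda$ preserve smooth functions of compact support. The two operators are formal adjoints in $L^2(\ud M)$. For such functions $f_1$ and $f_2$, therefore,
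\begin{equation}
\frac{\ud}{\ud\lambda'}\int\ud M\,(\mathsf P_{\lambda'}f_1)(\widetilde{\mathsf P}_{\lambda-\lambda'}f_2)=0 ,
\end{equation}
and the semigroups are adjoint. Letting $f_2$ increase to one shows that $\ud M$ is invariant. The stationary process has the forward semigroup $\mathsf P$, and its time reversal has the semigroup $\widetilde{\mathsf P}$. This proves Eq.\ (\ref{gen}). The action is the average over this process, restricted to $x\in U$.

\section{Causality and stability}\label{app:stab}

We linearize the theory (\ref{causal}) about a fluid at rest in Minkowski spacetime, with $F=0$. For $\Psi=(\delta\varepsilon,\delta n,\vec v)$, let
\begin{equation}
\mathsf E\Psi=\left(\partial_t\delta\varepsilon+H\nabla\!\cdot\vec v,\ \ \partial_t\delta n+n\nabla\!\cdot\vec v,\ \ \partial_t\vec v+\nabla\delta P/H\right)=(R_\varepsilon,R_n,\vec R/H).
\end{equation}
The terms with $t_R$ in Eq.\ (\ref{causal}) shift the argument of the ideal fluxes by $t_R\mathsf E\Psi$. The equations are therefore
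\begin{equation}
(\mathsf E+t_R\mathsf E^2)\Psi=\Big(0,\ \ \sigma_eT\Delta\delta\alpha,\ \ \frac\eta H\Delta\vec v+\frac{\zeta+(D-2)\eta/D}{H}\nabla(\nabla\!\cdot\vec v)\Big).
\end{equation}

Use the variables $\mathsf U=C^{-1/2}(\delta\varepsilon,\delta n)^\top$ and $\sqrt H\vec v$. Let $\mathsf e$ be the unit vector $C^{-1/2}W/(c_s\sqrt H)$, let $\mathsf e_\perp$ be a unit vector orthogonal to it, and let $\mathsf m=C^{-1/2}(0,1)^\top$. Then $\delta P=c_s\sqrt H\,\mathsf e\cdot\mathsf U$ and $T\delta\alpha=\mathsf m\cdot\mathsf U$. Put $\gamma=c_s^2$ and
\begin{equation}
d_1=\frac{\sigma_e(\mathsf m\cdot\mathsf e)^2}{t_R},\qquad d_2=\frac{\zeta+2(D-1)\eta/D}{Ht_R},\qquad d_3=\frac{\sigma_e(\mathsf m\cdot\mathsf e_\perp)^2}{t_R}.
\end{equation}
We have $d_2>0$. Also $d_3>0$, because $W$ is not parallel to $(0,1)^\top$. Since $|\mathsf m|^2=T(\partial\alpha/\partial n)_\varepsilon$, the bound (\ref{bound}) reads
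\begin{equation}
d\equiv d_1+d_2+d_3\le\gamma(1-\gamma)^2/8 .
\end{equation}

Consider modes $\exp[(\Omega t+i\vec k\cdot\vec x)/t_R]$ with real $\vec k$, and write $\Lambda=\Omega+\Omega^2$. For $k=0$ the roots are $\Omega=0$ and $\Omega=-1$, so let $k\ne0$. If $\Omega=\Omega_1+i\Omega_2$ with $\Omega_1\ge0$, then
\begin{equation}
{\rm Re}\,\Lambda+({\rm Im}\,\Lambda)^2=(\Omega_1+\Omega_1^2)(1+4\Omega_2^2)\ge0 .
\end{equation}
A mode is therefore damped whenever
\begin{equation}
{\rm Re}\,\Lambda+({\rm Im}\,\Lambda)^2<0. \label{crit}
\end{equation}

The transverse modes obey $\Lambda=-k^2\eta/(Ht_R)$. They are damped, and their squared characteristic speed is $\eta/(Ht_R)\le d_2<1$.

For the longitudinal variables $(\mathsf e\cdot\mathsf U,\ \sqrt Hv_\parallel,\ \mathsf e_\perp\cdot\mathsf U)$, with a suitable sign of $\mathsf e_\perp$, the matrix of the system is
\begin{equation}
\begin{pmatrix}
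\Lambda+(d_1-\gamma)k^2& ic_sk(1+2\Omega)&\sqrt{d_1d_3}\,k^2\\
ic_sk(1+2\Omega)&\Lambda+(d_2-\gamma)k^2&0\\
\sqrt{d_1d_3}\,k^2&0&\Lambda+d_3k^2
\end{pmatrix}.
\end{equation}
Use $(1+2\Omega)^2=1+4\Lambda$ and put $\Lambda=-k^2r$. The determinant is $-k^6p(r)$, where
\begin{equation}
\begin{split}
p(r)&=p_\infty(r)+\gamma(r-d_3)/k^2,\\
p_\infty(r)&=(r-d_3)\left[(r-\gamma)^2-(d_1+d_2)(r+\gamma)+d_1d_2\right]-d_1d_3(r+\gamma-d_2).
\end{split}
\end{equation}

The roots of $p_\infty$ are the squared longitudinal characteristic speeds. The bound on $d$ gives
\begin{equation}
\begin{split}
p_\infty(0)&=-d_3\gamma(\gamma-d_2)<0,\\
p_\infty(d)&\ge(d_1+d_2)(\gamma^2-4\gamma d-d^2)>0,\\
p_\infty(\gamma)&\le(\gamma-d_3)\left[d_1d_2-2\gamma(d_1+d_2)\right]<0,\\
p_\infty(1)&\ge(1-d)\left[(1-\gamma)^2-2d\right]-2d^2>0 .
\end{split}
\end{equation}
Hence there are three distinct roots in $(0,1)$. The fluxes (\ref{causal}) are linear in first derivatives, with coefficients that depend only on the undifferentiated fields. At each point, in the local rest frame, the principal part of the nonlinear equations thus coincides with the one just analyzed. This proves the statement on characteristic speeds.

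For stability, we expand
\begin{equation}
p(r)=r^3-(2\gamma+d)r^2+\Big[(\gamma-d_1)(\gamma-d_2)+d_3(2\gamma+d_2)+\frac{\gamma}{k^2}\Big]r-d_3\gamma\Big(\gamma-d_2+\frac1{k^2}\Big).
\end{equation}
The coefficients alternate in sign. Every real root is thus positive and satisfies Eq.\ (\ref{crit}).

Suppose there is a non-real pair $r_1\pm ir_2$, and let $r_0$ be the only real root. Since $p(d_3)\le0<p(d)$, we have $d_3\le r_0<d$. The sum and the product of the roots give
\begin{equation}
r_1=\gamma+\frac{d-r_0}{2}>\gamma,\qquad r_1^2+r_2^2=\frac{d_3}{r_0}\gamma\Big(\gamma-d_2+\frac1{k^2}\Big)<\gamma^2+\frac{\gamma}{k^2}.
\end{equation}
Hence $k^2r_2^2<\gamma<r_1$, which is Eq.\ (\ref{crit}). No mode grows in the rest frame.

Other inertial frames are covered by G\aa rding's theorem (Ref.\ \cite{hormander}, Sec.\ 12.4); for its hydrodynamic counterparts see Refs.\ \cite{bdn,gavassino}. The theorem concerns a polynomial whose principal part is nonzero at a real covector $N$, and which has no zero of the form $\kappa+itN$ with $\kappa$ real and $t>0$. It states that the same holds for every covector in the connected component of $N$ in the set where the principal part is nonzero. We apply it to the full dispersion polynomial, with $N$ along the time direction of the rest frame. All characteristic speeds are below one, so this component contains every timelike covector with the orientation of $N$. No mode grows in any inertial frame.

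\end{document}
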